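# The Strength of Positive Inductive Types in Martin-Löf Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependent type theories require inductive types to be strictly positive. In a predicative theory it is consistent to ask only for positivity. In this work, we determine how much strength this adds, and find that the answer depends on whether recursive definitions may be interleaved. Without interleaving, positive inductive families are $\Pi^0_2$-conservative over Martin-Löf type theory with universes and W-types. With interleaving, the theory has exactly the strength of $\Pi^1_2\text{-}\mathsf{CA}_0$, whether it has no universe at all or a hierarchy of Mahlo universes. It follows that no finite stock of positive type formers plays the role that W-types play in the strictly positive case. It also follows that dependent types define no numerical functions beyond those of simple positive recursive types.

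## 1 Introduction

An inductive type is the least solution of an equation $X=F(X)$. For such a solution to make sense, $F$ should be monotone. The simplest syntactic guarantee is **positivity**: each occurrence of $X$ lies to the left of an even number of arrows. Dependent type theories ask for **strict positivity**: $X$ lies to the left of no arrow. This excludes useful types, such as the type $X=1+((X\to L)\to L)$ in Hofmann's algorithm for breadth-first traversal [7]. It also excludes the double-negation translations of classical inductive definitions.

When there is an impredicative sort with a universe above it, some such restriction is necessary, as shown by Coquand and Paulin [8]. In a predicative theory it is not: Mendler [17] and Fu [12] gave models of Martin-Löf type theory with positive inductive types. Their models are classical, and they do not tell us how much is assumed by dropping the restriction. In a discussion concerning Agda [2], it was argued both that positive types should cause no problem and that their only justification is classical.

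**The strength of inductive types.** Proof theory makes the question precise: which arithmetical statements become provable? For strictly positive types the answer is known. Let $\mathsf{MLTT}$ be Martin-Löf type theory with W-types and a hierarchy of universes, whose strength is well understood [13, 20]. In its extensional version, all strictly positive inductive types and families reduce to W-types [10, 1, 4]. This holds even for **interleaved** definitions $\mu X.\,F(X,\mu Y.\,G(X,Y))$, in which an inner inductive type depends on an outer recursion variable. Definitions without interleaving will be called **flat**.

For positive types, Curzi and Das [9] solved the *simply typed* case. Building on Möllerfeld [19] and Tupailo [23], they showed that the definable functions are the provably recursive functions of $\Pi^1_2\text{-}\mathsf{CA}_0$. This gives only a lower bound for a dependent theory. In the strictly positive world, universes and large eliminations add a great deal of strength, and one might expect the same here. To our knowledge, the dependent case has remained undetermined. We complete the following table.

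| | Flat | Interleaved |
|---|---|---|
| Strictly positive | $\mathsf{MLTT}$ | $\mathsf{MLTT}$ |
| Positive | $\mathsf{MLTT}$ (this work) | $\Pi^1_2\text{-}\mathsf{CA}_0$ (this work) |

**Contributions and structure of this paper.**

- In Section 2, we define type theories with **positive inductive families** and state the main theorem. Recursion variables may not occur inside indices, so "truly nested" types are outside our scope.
- In Section 3, we prove the **lower bound** for a small intensional theory without universes. This adapts the argument of [23, 9], and the idea is theirs.
- In Section 4, we prove the matching **upper bound** for an extensional theory with dependent elimination and a hierarchy of Mahlo universes. This is the main technical part.
- In Section 5, we show that **flat types are conservative** over $\mathsf{MLTT}$ for $\Pi^0_2$ sentences. In this sense they have a constructive justification.
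- In Section 6, we show that positive types have **no finite basis**, and we characterize the **definable functions**.
- In Section 7, we conclude and discuss related and future work.

## 2 Type Theories with Positive Inductive Types

In this section we define the systems and state the **main theorem** (Thm. 2). We prove upper bounds for liberal systems and the lower bound for a frugal one, so the result also applies to presentations in between.

**The base theory.** We start from extensional type theory [16] with $0,1,N,+,\Pi,\Sigma,\mathsf{Id}$ and the $\eta$-rules for $\Pi$ and $\Sigma$. There is a cumulative hierarchy $U_0:U_1:\cdots$ of universes, closed under these type formers. We write $A:U_\omega$ for "$A$ is a type", and $\ell$ ranges over $\mathbb N\cup\{\omega\}$. Eliminations may target any type. Every rule comes with its congruence version, and has among its premises that the types and terms it mentions are well formed.

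**Syntax of schemes.** Given *recursion variables* $X,Y,\dots$, the set of *schemes* is given by:
$$S,T ::= [A]\mid X\,t\mid S+T\mid S\times T\mid S\to T\mid \Pi x{:}A.\,S\mid \Sigma x{:}A.\,S\mid (\mu X.\,i{:}I.\,S)\,t$$
Here $A,I,t$ are ordinary expressions, called the *parts* of the scheme. They contain no free recursion variables. In the last form, $X$ and $i$ are bound in $S$, the type $I$ is the *index type* of $X$, and $X$ must occur only positively in $S$. The *shape* of a scheme is the tree obtained by forgetting its parts, and its *size* is the number of nodes of that tree.

A scheme is *ground* if it has no free recursion variables. A ground scheme of the last form is a new ordinary type, called a *$\mu$-type*. Every ground scheme $S$ denotes an ordinary type $|S|$, obtained by erasing the brackets that are not under a $\mu$. A $\mu$-type is *flat* if the only $\mu$ in its shape is at the root. Its parts may contain other $\mu$-types, so flat definitions can be iterated.

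**Example 1.** Omitting trivial indices, the W-type $\mu X.\,\Sigma a{:}A.\,\Pi b{:}B\,a.\,X$ and Hofmann's type $\mu X.\,[1]+((X\to[L])\to[L])$ are flat. The type $\mu X.\,\big(\mu Y.\,[1]+(X\to[L])\times Y\big)\to[L]$ is interleaved.

**Typing rules.** We say that $S=S'$ is *well formed at level $\ell$* if $S,S'$ have the same shape and corresponding parts are judgmentally equal, in the context extended by the term variables bound above them. The parts $A,I$ must be equal in $U_\ell$, and the indices $t$ must be equal in the relevant index type. This is a finite list of ordinary judgments.

Let $M=\mu X.\,i{:}I.\,S$, where $S$ is well formed and has no free recursion variable other than $X$. Given a family $C$ over $I$, the scheme $S[C/X]$ results from replacing each $X\,t$ by $[C\,t]$. We write $S(C)$ for $|S[C/X]|$. The rules are:

- **Formation.** If $M\,t=M'\,t'$ is well formed at level $\ell$, then $M\,t=M'\,t':U_\ell$.
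- **Introduction.** $\mathsf{in}:\Pi i{:}I.\ S(M)\to M\,i$.
- **Action.** If $f:\Pi i{:}I.\ C\,i\to D\,i$, then $\mathsf{map}\,f:\Pi i{:}I.\ S(C)\to S(D)$.
- **Induction.** Let $P$ be a family over $i:I$ and $z:M\,i$. Put $E\,i=\Sigma z{:}M\,i.\,P\,i\,z$ and $\pi=\lambda j\,p.\,p.1$. If
$$c:\Pi i{:}I.\ \Pi y{:}S(E).\ P\,i\,(\mathsf{in}\,i\,(\mathsf{map}\,\pi\,i\,y)),$$
then $\mathsf{ind}\,c:\Pi i{:}I.\ \Pi z{:}M\,i.\ P\,i\,z$.

Taking $P$ independent of $z$ gives **iteration**: from $a:\Pi i{:}I.\ S(C)\to C\,i$ one defines $\mathsf{fold}\,a:\Pi i{:}I.\ M\,i\to C\,i$.

**Mahlo universes.** We also consider a form of Setzer's Mahlo rule [21]. Let $\mathsf{Fam}_n=\Sigma A{:}U_n.\,A\to U_n$. Given $f:\mathsf{Fam}_n\to\mathsf{Fam}_n$, there are $\mathsf{Sub}\,f:U_n$ and $T_f:\mathsf{Sub}\,f\to U_n$. Writing $p_f(a,b)=f\,\langle T_f\,a,\ \lambda x.\,T_f(b\,x)\rangle$, the constructors are:

- $\mathsf{base}$, with $T_f\,\mathsf{base}=N$;
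- $\mathsf{node}\,a\,b\,c$, for $a:\mathsf{Sub}\,f$, $b:T_f\,a\to\mathsf{Sub}\,f$ and $c:p_f(a,b).1$, with $T_f(\mathsf{node}\,a\,b\,c)=p_f(a,b).2\ c$.

We include structural induction on $\mathsf{Sub}\,f$. Closure under several operators, such as $\Pi$ and $\Sigma$, is obtained by combining them into one $f$ with a disjoint sum.

**Computation.** We identify expressions with pure $\lambda$-terms. Pairs, injections, numerals and recursors have their usual codings, and $\mathsf{fix}$ is a fixed-point combinator. A type is a tuple consisting of a tag and its components, with binders represented by $\lambda$. The components of a $\mu$-type are its shape and its parts, each abstracted over the variables bound above it. By the Church–Rosser theorem, convertible types have the same tag and convertible components.

Given a term $f_X$ for each free recursion variable $X$ of $S$, we define a term $m_S=m_S(\vec f)$:
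$$\begin{array}{ll}
m_{[A]}=\lambda y.\,y & m_{X\,t}=f_X\,t\\
m_{S\times T}=\lambda y.\,\langle m_S\,y.1,\ m_T\,y.2\rangle & m_{S+T}=\lambda y.\,\mathsf{case}\ y\ (\mathsf{inl}\circ m_S)\ (\mathsf{inr}\circ m_T)\\
m_{S\to T}=\lambda y\,x.\,m_T\,(y\,(m_S\,x)) & m_{\Pi x:A.S}=\lambda y\,x.\,m_S\,(y\,x)\\
m_{\Sigma x:A.S}=\lambda y.\,\langle y.1,\ m_{S[y.1/x]}\,y.2\rangle\quad & m_{(\mu Y.j:J.S)\,t}=\mathsf{fix}\,(\lambda h\,j.\,m_S(\vec f,h))\ t
\end{array}$$
Then $\mathsf{in}=\lambda i\,y.\,y$, $\ \mathsf{map}\,f=\lambda i.\,m_S(f)$, and
$$\mathsf{ind}\,c=\mathsf{fix}\,\big(\lambda r\,i\,y.\ c\,i\,(\mathsf{map}\,(\lambda j\,z.\,\langle z,r\,j\,z\rangle)\,i\,y)\big).$$
The decoding $T_f$ and the eliminator of $\mathsf{Sub}\,f$ are also defined using $\mathsf{fix}$. All computation rules are instances of a single rule: if $a:A$ and $a=_\beta b$, then $a=b:A$.

**The systems.**

- $\mathsf{ML}^+$ has all of the rules above.
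- $\mathsf{ML}^+_k$ is its restriction to $\mu$-types of size at most $k$.
- $\mathsf{ML}^\flat$ has only flat $\mu$-types, and no Mahlo rule. It contains $\mathsf{MLTT}$, since W-types are flat and their eliminator is obtained from $\mathsf{ind}$ by the $\eta$-rules.
- $\mathsf{ML}^-$ is intensional type theory without universes, with an axiom $\mathsf{Id}(N,0,1)\to0$, and with formation, $\mathsf{in}$ and $\mathsf{fold}$ for $\mu$-types. It needs no computation rule for $\mathsf{fold}$. It is contained in $\mathsf{ML}^+$.

Arithmetical formulas, with symbols for the primitive recursive functions, are read as types. A formula is *negative* if it is built from equations and $\bot$ using $\wedge,\to,\forall$. A $\Pi^0_2$ sentence has the form $\forall x\exists y.\,s=t$.

**Theorem 2.**

1. **Interleaved types.** $\mathsf{ML}^-$, $\mathsf{ML}^+$ and $\Pi^1_2\text{-}\mathsf{CA}_0$ prove the same $\Pi^0_2$ sentences and the same negative sentences.
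2. **Flat types.** $\mathsf{ML}^\flat$ and $\mathsf{MLTT}$ prove the same $\Pi^0_2$ sentences.

The first item follows from Prop. 4 and Cor. 12. The second is proved in Section 5.

## 3 Embedding Classical Fixed Points

In this section we show that $\mathsf{ML}^-$ already attains the **lower bound**.

The theory $\mu\mathsf{PA}$ extends Peano arithmetic with atoms $t\in X$, and with formulas $t\in\mu X\lambda x.\varphi$ whenever $X$ is positive in $\varphi$. The formula $\varphi$ may have other free number and set variables. Induction holds for all formulas. Writing $\mu$ for $\mu X\lambda x.\varphi$, the new axioms are, for every formula $\psi$:
$$\forall x\,(\varphi[\mu/X]\to x\in\mu),\qquad \forall x\,(\varphi[\psi/X]\to\psi)\to\forall x\,(x\in\mu\to\psi).$$
We take $\bot,\wedge,\to,\forall$ as primitive. The classical definitions of $\vee$ and $\exists$ preserve polarity.

**Theorem 3** (Möllerfeld [19]; see [9, §7] for this formulation)**.** Every arithmetical sentence provable in $\Pi^1_2\text{-}\mathsf{CA}_0$ is provable in $\mu\mathsf{PA}$.

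**Proposition 4.** Every $\Pi^0_2$ or negative sentence provable in $\Pi^1_2\text{-}\mathsf{CA}_0$ is provable in $\mathsf{ML}^-$.

*Proof.* Fix a type $R$, and let $\neg S$ stand for $S\to[R]$, and similarly for types. Translate formulas to schemes, commuting with $\wedge,\to,\forall$ and putting:
$$\bot^*=[R],\qquad (s=t)^*=\neg\neg[\mathsf{Id}(N,s,t)],\qquad (t\in X)^*=\neg\neg X\,t,$$
$$(t\in\mu X\lambda x.\varphi)^*=\neg\neg(\mu X.\,x{:}N.\,\varphi^*)\,t.$$
The translation preserves positivity. If $\eta$ assigns families over $N$ to the free set variables of $\varphi$, let $\varphi^\eta=|\varphi^*[\eta]|$. By induction on $\varphi$, the type $\varphi^\eta$ is *stable*, that is, $\neg\neg\varphi^\eta\to\varphi^\eta$ is inhabited. Hence classical logic is sound for the translation. The equality axioms follow by transport and stability, and the arithmetical axioms by the rules for $N$.

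We claim that if $\neg\neg C\,x\leftrightarrow\psi^\eta$ for $x:N$, then
$$\varphi[\psi/X]^\eta\leftrightarrow\varphi^{\eta[X:=C]}.\tag{1}$$
We proceed by induction on $\varphi$, for all $\eta$. Only the case of a fixed point is not immediate. There we must compare two $\mu$-types $M,M'$ with bodies $S,S'$, and the induction hypothesis gives $S(D)\leftrightarrow S'(D)$ for every family $D$. Folding the composite $S(M')\to S'(M')\to M'\,x$ gives $M\,x\to M'\,x$. The converse is symmetric.

Now let $M$ be the $\mu$-type that translates $\mu$. The first fixed-point axiom follows from (1) with $C=M$, followed by $\mathsf{in}$. For the second, take $C\,x=\psi^\eta$, which is stable. By (1), the premise of the axiom gives $S(C)\to C\,x$. Then $\mathsf{fold}$ gives $M\,x\to C\,x$, and stability gives $\neg\neg M\,x\to C\,x$.

Thus $\varphi^\eta$ is inhabited for each theorem $\varphi$ of $\mu\mathsf{PA}$, and we can apply Thm. 3. For a negative sentence $\varphi$, take $R=0$. Then $\varphi^\eta\leftrightarrow\varphi$, because equality on $N$ is decidable. For $\forall x\exists y.\,s=t$, work in the context $x:N$ and take $R=\Sigma y{:}N.\,\mathsf{Id}(N,s,t)$. The translation of $\neg\forall y.\,\neg(s=t)$ is then inhabited. So is the translation of $\forall y.\,\neg(s=t)$, by pairing. Hence $R$ is inhabited. ∎

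## 4 A Model in Second-Order Arithmetic

In this section we build a **model** of $\mathsf{ML}^+_k$ inside $\Pi^1_2\text{-}\mathsf{CA}_0$ and prove its **adequacy** (Thm. 11). The number $k$ is fixed externally. There are finitely many shapes of size at most $k$, and inductions on shapes are external.

Types are interpreted as partial equivalence relations, following [6, 3, 17]. The difficulty is to keep the logical complexity bounded. Universes are generated by an operator that is not monotone for inclusion, since the domain of a function type is used negatively. Moreover, each application of that operator computes further interleaved fixed points. We handle both points with one class of formulas, which is closed under non-monotone induction.

### 4.1 Fixed Points

A formula is **$\Delta$** if it is equivalent, provably in $\Pi^1_2\text{-}\mathsf{CA}_0$, both to a $\Sigma^1_2$ formula and to a $\Pi^1_2$ formula. This theory proves $\Sigma^1_2$ choice [22, Thm. VII.6.9]. Hence $\Delta$ formulas are closed under connectives, number quantifiers, and substitution of $\Delta$-defined sets for set variables.

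A *domain* is an arithmetical class $\mathcal C$ of subsets of $\mathbb N$ with an arithmetical partial order $\sqsubseteq$, both possibly with parameters. We require that $\sqsubseteq$ imply $\subseteq$, and that the union of any chain, including the empty one, be its least upper bound in $\mathcal C$. Chains are coded as sets.

**Lemma 5 (Fixed points).** Let $\Phi(Y)=\{n\mid\varphi(n,Y)\}$, where $\varphi$ is $\Delta$ and may have parameters. There is a set $\Phi^\infty$, defined by a $\Delta$ formula in the parameters, for which $\Pi^1_2\text{-}\mathsf{CA}_0$ proves the following. If $\Phi$ restricts to a monotone map on a domain $\mathcal C$, then:

1. **Leastness.** $\Phi^\infty$ is a fixed point in $\mathcal C$, and it is below every $Y\in\mathcal C$ with $\Phi(Y)\sqsubseteq Y$.
2. **Induction.** A $\Delta$ property of members of $\mathcal C$ that is preserved by $\Phi$ and by unions of chains holds of $\Phi^\infty$.

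The proof is in Appendix A. In an induction we may assume that the set under consideration is below $\Phi^\infty$, since that property is itself preserved.

### 4.2 Interpretation of Schemes

From now on, terms and schemes have no free term variables, and all relations and functions on terms are invariant under $\beta$-conversion. A *PER* is a symmetric and transitive relation on terms. If $R$ is a PER, an *$R$-family* $F$ assigns a PER $F_a$ to each $a$ with $a\,R\,a$, so that $a\,R\,a'$ implies $F_a=F_{a'}$. The $R$-families form a domain under pointwise inclusion. We use the following operations:

- $\Pi(R,F)$ relates $f,f'$ if $F_a$ relates $f\,a$ and $f'a'$ whenever $a\,R\,a'$.
- $\Sigma(R,F)$ relates $p,p'$ if $R$ relates $p.1,p'.1$ and $F_{p.1}$ relates $p.2,p'.2$.
- $R\to R'$ and $R\times R'$ are their instances for constant families.
- $R+R'$ relates $\mathsf{inl}\,a,\mathsf{inl}\,a'$ if $a\,R\,a'$, and $\mathsf{inr}\,a,\mathsf{inr}\,a'$ if $a\,R'\,a'$.

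A **type system** $\tau$ is a partial function from terms to PERs. We write $A\approx B$ if $\tau(A)$ and $\tau(B)$ are defined and equal. We write $\tau\sqsubseteq\tau'$ if $\tau'$ extends $\tau$ as a partial function. Coding $\tau$ by its domain of definition together with the triples $(A,x,y)$ such that $x\,\tau(A)\,y$, type systems form a domain.

**Equal schemes.** Let $\iota$ assign a PER to each free recursion variable. The relation $S\asymp S'$ over $\tau,\iota$, for schemes of the same shape, is defined as follows. We write $S[a]$ for the result of substituting $a$ for the relevant bound variable.

- $[A]\asymp[A']$ if $A\approx A'$.
- $X\,t\asymp X\,t'$ if $t\ \iota(X)\ t'$.
- For $+,\times,\to$, the components are related.
- $\Pi x{:}A.\,S\asymp\Pi x{:}A'.\,S'$ if $A\approx A'$, and $S[a]\asymp S'[a']$ whenever $a\ \tau(A)\ a'$. The same holds for $\Sigma$.
- $(\mu X.\,i{:}I.\,S)\,t\asymp(\mu X.\,i{:}I'.\,S')\,t'$ if $I\approx I'$, $\ t\ \tau(I)\ t'$, and $S[a]\asymp S'[a']$ over $\iota[X:=\tau(I)]$ whenever $a\ \tau(I)\ a'$.

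This relation is arithmetical, symmetric and transitive.

**Values.** An *environment* $\rho$ assigns an $\iota(X)$-family to each $X$. The value $[\![S]\!]_\rho$ is given by $[\![\,[A]\,]\!]_\rho=\tau(A)$, by $[\![X\,t]\!]_\rho=\rho(X)_t$, by the operations above for $+,\times,\to,\Pi,\Sigma$, and by:
$$[\![(\mu X.\,i{:}I.\,S)\,t]\!]_\rho=(\Theta^\infty)_t,\qquad\text{where }\ \Theta(F)_a=[\![S[a]]\!]_{\rho[X:=F]}\ \text{ for } a\ \tau(I)\ a.$$
We read undefined values of $\tau$ as empty. By Lem. 5 and induction on the shape, membership in $[\![S]\!]_\rho$ is $\Delta$ in $S,\tau,\rho$.

**Lemma 6 (Values).** Let $S\asymp S'$ over $\tau,\iota$.

1. $[\![S]\!]_\rho$ is a PER, equal to $[\![S']\!]_\rho$.
2. It is monotone in $\rho(X)$ if $X$ occurs only positively, and antitone if $X$ occurs only negatively.
3. If $\tau\sqsubseteq\tau'$, then $S\asymp S'$ over $\tau',\iota$, with the same value.

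*Proof.* By induction on the shape. The operations on PERs are monotone, except that $\to$ is antitone on the left, which settles all cases but $\mu$. In that case, the induction hypothesis shows that $\Theta$ is a monotone map on $\tau(I)$-families. It also shows that the two schemes give the same map, and that extending $\tau$ does not change it. So Lem. 5 applies, and $\Theta^\infty$ is its least fixed point. Finally, a pointwise larger monotone map has a larger least fixed point, which gives item 2. ∎

**Maps.** Suppose that each free recursion variable of $S$ has been given a sign, and occurs only with that sign. We write $\vec f\sim\vec f':\rho\to\rho'$ if, whenever $a\ \iota(X)\ a'$, the terms $f_X\,a$ and $f'_X\,a'$ are related:

- in $\rho(X)_a\to\rho'(X)_a$, for positive $X$;
- in $\rho'(X)_a\to\rho(X)_a$, for negative $X$.

We write $\vec f:\rho\to\rho'$ if $\vec f\sim\vec f:\rho\to\rho'$. Given $\vec f:\rho\to\rho'$ and $\vec g:\rho'\to\rho''$, we say that they **compose to an inclusion** if:

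- for positive $X$, whenever $\rho(X)_a$ relates $x,x'$, then $\rho''(X)_a$ relates $g_X\,a\,(f_X\,a\,x)$ and $x'$;
- for negative $X$, whenever $\rho''(X)_a$ relates $x,x'$, then $\rho(X)_a$ relates $f_X\,a\,(g_X\,a\,x)$ and $x'$.

**Lemma 7 (Maps).** Let $S\asymp S'$.

1. If $\vec f\sim\vec f':\rho\to\rho'$, then $m_S(\vec f)$ and $m_{S'}(\vec f')$ are related in $[\![S]\!]_\rho\to[\![S]\!]_{\rho'}$.
2. If $\vec f:\rho\to\rho'$ and $\vec g:\rho'\to\rho''$ compose to an inclusion, and $[\![S]\!]_\rho$ relates $y,y'$, then $[\![S]\!]_{\rho''}$ relates $m_S(\vec g)(m_S(\vec f)\,y)$ and $y'$.

*Proof.* By induction on the shape. The case $[A]$ is trivial, the case $X\,t$ is the hypothesis, and the cases $+,\times,\Pi,\Sigma$ follow componentwise.

*Case $S_1\to S_2$.* The signs in $S_1$ are reversed. So, for $S_1$, the terms $\vec g$ go from $\rho''$ to $\rho'$, and the terms $\vec f$ go from $\rho'$ to $\rho$. Item 1 follows by composition. For item 2, let $x,x'$ be related in $[\![S_1]\!]_{\rho''}$. By induction, $w=m_{S_1}(\vec f)(m_{S_1}(\vec g)\,x)$ is related to $x'$ in $[\![S_1]\!]_\rho$. Hence $y\,w$ and $y'x'$ are related in $[\![S_2]\!]_\rho$. By induction again, $m_{S_2}(\vec g)(m_{S_2}(\vec f)(y\,w))$ is related to $y'x'$ in $[\![S_2]\!]_{\rho''}$, as required.

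*Case $(\mu Y.\,j{:}J.\,T)\,t$.* Let $L,L',L''$ be the least fixed points for $\rho,\rho',\rho''$. Let $h,h'$ be the terms defined with $\mathsf{fix}$ for $T,\vec f$ and for $T',\vec f'$. Thus $h\,a=_\beta m_{T[a]}(\vec f,h)$, and similarly for $h'$.

For item 1, we use induction on $L$ with the following property of $F$: the terms $h\,a$ and $h'a'$ are related in $F_a\to L'_a$ for all related $a,a'$. This is preserved by unions of chains. If it holds of $F$, then
$$(\vec f,h)\sim(\vec f',h'):\rho[Y:=F]\to\rho'[Y:=L'].$$
By the hypothesis for $T$, the terms $h\,a$ and $h'a'$ are then related in $\Theta(F)_a\to[\![T[a]]\!]_{\rho'[Y:=L']}$. The codomain is $L'_a$, so the property holds of $\Theta(F)$.

For item 2, let $e$ be the term defined with $\mathsf{fix}$ for $T,\vec g$. By item 1, $h$ maps $L$ to $L'$, and $e$ maps $L'$ to $L''$. We use induction on $L$ with the following property of $F\subseteq L$: if $F_a$ relates $x,x'$, then $L''_a$ relates $e\,a\,(h\,a\,x)$ and $x'$. This is preserved by unions of chains. It is preserved by $\Theta$, by the hypothesis for $T$ applied to $\rho[Y:=F]$, $\rho'[Y:=L']$ and $\rho''[Y:=L'']$. ∎

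### 4.3 Interpretation of Universes

**Subuniverses.** Given $\tau$ and a term $f$, let $Z_{\tau,f}$ be the least relation $Z$ that relates $\mathsf{base}$ to itself, and relates $\mathsf{node}\,a\,b\,c$ to $\mathsf{node}\,a'b'c'$ whenever:

- (S1) $a\,Z\,a'$, and $\tau(T_f\,a)$ is defined;
- (S2) $(b\,x)\,Z\,(b'x')$ for all $x,x'$ related by $\tau(T_f\,a)$;
- (S3) $\tau(p_f(a,b).1)$ is defined and relates $c,c'$.

This is a positive arithmetical induction, so $Z_{\tau,f}$ is $\Delta$. We say that $f$ is *saturated* in $\tau$ if, for $Z=Z_{\tau,f}$:

- $Z$ is a PER;
- $\tau(T_f\,u)$ is defined whenever $u\,Z\,u'$;
- $\tau(p_f(a,b).1)$ is defined whenever (S1) and (S2) hold.

Admitting a subuniverse only once it is saturated is an idea of Kahle and Setzer [15].

**The hierarchy.** Suppose that type systems $\tau_m$ are given for $m<\ell$. We define $\Phi_\ell(\tau)$ by the following table, in which conditions and values refer to $\tau$.

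| Type | Condition | PER |
|---|---|---|
| $0$, $1$ | none | empty, full |
| $N$ | none | convertibility to the same numeral |
| $A+B$ | $A\approx A$ and $B\approx B$ | $\tau(A)+\tau(B)$ |
| $\Pi x{:}A.B$, $\Sigma x{:}A.B$ | $A\approx A$, and $B[a]\approx B[a']$ whenever $a\ \tau(A)\ a'$ | $\Pi$ or $\Sigma$ of $\tau(A)$ and $a\mapsto\tau(B[a])$ |
| $\mathsf{Id}(A,a,b)$ | $A\approx A$, $\ a\ \tau(A)\ a$, $\ b\ \tau(A)\ b$ | full if $a\ \tau(A)\ b$, else empty |
| $U_m$ | $m<\ell$ | the relation $\approx$ of $\tau_m$ |
| $M\,t$ of size at most $k$ | $M\,t\asymp M\,t$ | $[\![M\,t]\!]$ |
| $\mathsf{Sub}\,f$ | $f$ is saturated | $Z_{\tau,f}$ |

The operator $\Phi_\ell$ is $\Delta$, and it maps type systems to type systems. It is monotone for $\sqsubseteq$: when $\tau$ is extended, each condition persists and each value is unchanged. For the last two rows, this is Lem. 6 and Lem. 16 in Appendix B. We put $\tau_\ell=\Phi_\ell^\infty$.

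The statement that a finite sequence $\tau_0,\dots,\tau_n$ obeys this recursion is $\Delta$. By $\Sigma^1_2$ induction, such a sequence exists for each $n$, and it is unique. By $\Sigma^1_2$ comprehension, $(\tau_n)_{n\in\mathbb N}$ is a set, and hence so is $\tau_\omega$. If $m<\ell$, then $\Phi_m(\tau_\ell)\sqsubseteq\Phi_\ell(\tau_\ell)=\tau_\ell$. By leastness, $\tau_m\sqsubseteq\tau_\ell$.

**Lemma 8 (Substitution).** Work over $\tau=\tau_\ell$. Let $S\asymp S$, with $X$ as its only free recursion variable. Suppose that $C\,a\approx C\,a'$ whenever $a\ \iota(X)\ a'$. Then
$$\tau(S(C))=[\![S]\!]_{X:=F},\qquad\text{where }F_a=\tau(C\,a).$$

*Proof.* Replacing each $X\,t$ by $[C\,t]$ preserves $\asymp$ and the value, by induction on the shape, allowing other free recursion variables. Next, if $T$ is ground and $T\asymp T$, then $\tau(|T|)=[\![T]\!]$. This is a second induction on the shape, using $\tau=\Phi_\ell(\tau)$. The case of a $\mu$-type is a row of the table. ∎

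### 4.4 Adequacy of the Model

Let $\tau=\tau_\omega$. Given a context $\Gamma$, write $\gamma\sim\gamma'$ if $\gamma,\gamma'$ substitute closed terms for its variables and, for each $x:A$ in $\Gamma$, the PER $\tau(A\gamma)$ is defined and relates $\gamma(x),\gamma'(x)$. The context is *valid* if, for each such $A$, we have $A\gamma\approx A\gamma'$ whenever $\gamma\sim\gamma'$ for the preceding part of $\Gamma$. In that case $\sim$ is symmetric and transitive.

**Definition 9.** The judgment $\Gamma\vdash a=b:A$ is *valid* if $\Gamma$ is valid and, for all $\gamma\sim\gamma'$, we have $A\gamma\approx A\gamma'$ and $\tau(A\gamma)$ relates $a\gamma,b\gamma'$. The judgment $\Gamma\vdash A=B:U_\omega$ is *valid* if $\Gamma$ is valid and $A\gamma\approx B\gamma'$ for all $\gamma\sim\gamma'$. We read $a:A$ as $a=a:A$.

**Lemma 10.** The rules for $\mu$-types of size at most $k$ preserve validity.

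*Proof.* Fix $\gamma\sim\gamma'$. We omit these substitutions, and use primes for the right-hand instances. If the judgments expressing well-formedness at level $\ell$ are valid, then the two instances are related by $\asymp$ over $\tau_\ell$. This follows by induction on the shape, extending $\gamma,\gamma'$ at each binder and using $\tau_\ell\sqsubseteq\tau$. Lem. 6 then gives **formation**.

Let $L=\Theta^\infty$ be the family associated with $M$. Then $\tau(M\,a)=L_a$. By Lem. 8, $\tau(S[a](M))=\Theta(L)_a=L_a$. Since $\mathsf{in}$ is the identity, this gives **introduction**. The rule for the **action** follows from Lems. 8 and 7(1).

For **induction**, let $E$ also denote the family $a\mapsto\tau(E\,a)$. Put $r=\mathsf{ind}\,c$ and $e=\lambda j\,z.\,\langle z,r\,j\,z\rangle$, and define $r',e'$ likewise. We use induction on $L$ with the following property of $F\subseteq L$:

> If $a\ \tau(I)\ a'$ and $z\,F_a\,z'$, then $\tau(P\,a\,z)$ relates $r\,a\,z$ and $r'a'z'$.

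It is preserved by unions of chains. Suppose that it holds of $F$. Then $e\sim e':F\to E$, and $\pi:E\to L$. Since $\pi\,a\,(e\,a\,z)=_\beta z$, the maps $e$ and $\pi$ compose to an inclusion.

Let $z,z'$ be related in $\Theta(F)_a$. By Lem. 7(1), the terms $y=m_{S[a]}(e)\,z$ and $y'=m_{S'[a']}(e')\,z'$ are related in $[\![S[a]]\!]_{X:=E}$. By Lem. 8 and the premise on $c$, the terms $c\,a\,y$ and $c'a'y'$ are related in $\tau(P\,a\,(m_{S[a]}(\pi)\,y))$. By Lem. 7(2), $m_{S[a]}(\pi)\,y$ is related to $z$ in $\Theta(L)_a=L_a$. Hence that PER equals $\tau(P\,a\,z)$. Finally, $r\,a\,z=_\beta c\,a\,y$ and $r'a'z'=_\beta c'a'y'$. So the property holds of $\Theta(F)$. ∎

**Theorem 11 (Adequacy).** For each $k$, $\Pi^1_2\text{-}\mathsf{CA}_0$ proves that every judgment derivable in $\mathsf{ML}^+_k$ is valid.

*Proof.* Validity is arithmetical in the set $\tau$, so we may use induction on derivations. The rules for $\mu$-types are covered by Lem. 10, and the Mahlo rules by Lem. 17 in Appendix B. The rules of the base theory are checked as in [6, 3]:

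- *Equality and substitution.* Symmetry and transitivity hold because $\sim$ and the relations $\tau(A)$ are PERs. For substitution, extend $\gamma,\gamma'$ by the related values of the substituted terms.
- *Conversion.* Equal types have the same PER, and everything is invariant under $\beta$.
- *Formation and universes.* Valid premises give the conditions in the table. Equal components give equal PERs. Cumulativity is $\tau_m\sqsubseteq\tau_\ell$.
- *The types $0,1,+,\Pi,\Sigma$.* Since $\tau$ is a fixed point, their PERs are those in the table. The introduction, elimination and $\eta$-rules follow from the definitions of those PERs.
- *Identity types.* The PER is full when the two terms are related, which gives introduction and uniqueness. It is empty otherwise. Together with the premises that both terms are well typed, this gives reflection.
- *Natural numbers.* Elimination is an induction on numerals, for a property arithmetical in $\tau$. ∎

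**Corollary 12.** Every $\Pi^0_2$ or negative sentence provable in $\mathsf{ML}^+$ is provable in $\Pi^1_2\text{-}\mathsf{CA}_0$. Moreover, $\Pi^1_2\text{-}\mathsf{CA}_0$ proves the consistency of each $\mathsf{ML}^+_k$.

*Proof.* A derivation lies in some $\mathsf{ML}^+_k$, so the PER of the sentence is provably nonempty. The terms for primitive recursive functions provably compute those functions on numerals. By induction on a negative formula, its PER is full if the formula is true, and empty otherwise. An element of the PER of $\forall x\exists y.\,s=t$ yields, for each numeral $x$, a numeral $y$ that makes the equation true. Consistency holds because $\tau(0)$ is empty. ∎

## 5 Flat Types

In this section we prove Thm. 2(2), by building the same model in a much weaker theory. We use two known results.

- **The strength of $\mathsf{MLTT}$** [20, §6]. $\mathsf{MLTT}$ proves the same $\Pi^0_2$ sentences as Kripke–Platek set theory $\mathsf{KP}$ extended, for each $n$, with the axiom that there are at least $n$ recursively inaccessible ordinals. These are the admissible limits of admissible ordinals.
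- **Gandy's theorem** [5, Ch. VI]. Let $\alpha>\omega$ be admissible, and consider a positive arithmetical operator with parameters in $L_\alpha$. Its stages below $\alpha$ are uniformly $\Sigma_1$ over $L_\alpha$, and their union is its least fixed point.

*Proof of Thm. 2(2).* One inclusion was noted in Section 2. For the other, fix a derivation in $\mathsf{ML}^\flat$ of a $\Pi^0_2$ sentence. It mentions only universes $U_m$ with $m<n$, and flat shapes of size at most $k$, for some $n$ and $k$. We let level $n$ play the role of $\omega$. We remove the rows for $\mathsf{Sub}$ and for non-flat types from the table. We work in $\mathsf{KP}$ with recursively inaccessible ordinals $\kappa_0<\dots<\kappa_{n+1}$.

Apart from arithmetical reasoning, Section 4 needs the fixed points of the operators $\Theta$, with their induction principle, and a cumulative sequence of fixed points $\tau_j$ of the $\Phi_j$. We supply these in turn.

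*The operators $\Theta$.* The body $S$ of a flat type contains no $\mu$. So $\Theta$ is defined by an arithmetical formula in $\tau$ and $F$, in which $F$ occurs positively. Suppose that $\tau\in L_\alpha$, with $\alpha>\omega$ admissible. By Gandy's theorem, $\Theta^\infty$ is definable over $L_\alpha$, uniformly in the parts of the type. The induction principle holds by induction on the stages.

*The operators $\Phi_j$.* Let $j\le n$ and $\kappa=\kappa_j$, and suppose that $\tau_0,\dots,\tau_{j-1}\in L_\kappa$. Any type system $\tau\in L_\kappa$ belongs, together with these, to some $L_\alpha$ with $\omega<\alpha<\kappa$ admissible. Then $\Phi_j(\tau)$ is defined over $L_\alpha$ by a fixed formula, and the result does not depend on $\alpha$. Hence $\Phi_j$ is a $\Sigma_1$ function on the type systems of $L_\kappa$.

By $\Sigma_1$ recursion in $L_\kappa$, define $\tau^\beta$ for $\beta<\kappa$, starting from the empty system, applying $\Phi_j$ at successors and taking unions at limits. By monotonicity, this is a $\sqsubseteq$-chain. Its union $\tau_j$ belongs to $L_{\kappa+1}$, and $\tau_j\sqsubseteq\Phi_j(\tau_j)$.

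For the converse, we claim that any condition in the table that holds for $\tau_j$ already holds for some $\tau^\beta$. Consider first $S\asymp S'$, by induction on the shape.

- A statement $A\approx A'$ holds at any stage at which both types have appeared.
- Finite conjunctions are handled by taking a maximum.
- Consider a quantifier over the pairs related by $\tau_j(A)$. This PER is some $\tau^\beta(A)$, so it belongs to $L_\kappa$. For each pair, the inner condition holds at some stage. By $\Sigma_1$ collection these stages are bounded below $\kappa$, and the conditions persist upwards.

The other rows are handled in the same way. Values do not change under extension, so $\Phi_j(\tau_j)=\tau_j$. If $m<j$, each stage of $\tau_m$ is below $\tau_j$, by induction on the stage. Hence $\tau_m\sqsubseteq\tau_j$.

All the $\tau_j$ belong to $L_{\kappa_{n+1}}$, so the operators $\Theta$ over them also have their fixed points. The proofs of Lems. 6–8, Lem. 10 and Thm. 11 now apply to the given derivation. As in Cor. 12, the sentence is provable in $\mathsf{KP}$ with $n+2$ recursively inaccessible ordinals. It is therefore provable in $\mathsf{MLTT}$. ∎

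## 6 Finite Bases and Definable Functions

A single type former, the W-type, suffices for all strictly positive inductive types. Systems with positive types use a general schema instead (see for example [11]). We first show that no finite list of positive shapes could replace such a schema.

**Corollary 13 (No finite basis).** For each $k$, there is a $\Pi^0_1$ sentence that is provable in $\mathsf{ML}^-$ but not in $\mathsf{ML}^+_k$. Hence no translation of $\mathsf{ML}^-$ into $\mathsf{ML}^+_k$ preserves provability of $\Pi^0_1$ sentences.

*Proof.* Take the consistency statement of $\mathsf{ML}^+_k$. It is provable in $\mathsf{ML}^-$ by Cor. 12 and Prop. 4. The theory $\mathsf{ML}^+_k$ is consistent, recursively axiomatized and contains Heyting arithmetic. So Gödel's second incompleteness theorem applies to it. ∎

For $k\ge4$, the theory $\mathsf{ML}^+_k$ has W-types and a hierarchy of Mahlo universes. Thus interleaved positive types, without any universe, prove the consistency of all of these together.

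Our second consequence concerns $\mu\mathsf{LJ}$, the simply typed calculus with positive least and greatest fixed-point types. It represents exactly the provably recursive functions of $\Pi^1_2\text{-}\mathsf{CA}_0$ [9].

**Corollary 14 (Simple types suffice).** The functions defined by closed terms of type $N\to N$ in $\mathsf{ML}^+$ are exactly those representable in $\mu\mathsf{LJ}$.

*Proof.* Let $a:N\to N$. By Thm. 11, $\Pi^1_2\text{-}\mathsf{CA}_0$ proves that $a$ applied to any numeral converts to a numeral, which is unique by the Church–Rosser theorem. So the function is provably recursive.

Conversely, the totality of a provably recursive function is a $\Pi^0_2$ sentence, whose witness codes a computation. By Prop. 4 it has a proof in $\mathsf{ML}^-$. Projecting the witness and reading off the output gives a term of type $N\to N$. By Thm. 11, this term computes the function. ∎

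## 7 Conclusion

We have determined the strength of positive inductive families in Martin-Löf type theory. **Flat** families prove no new $\Pi^0_2$ sentences, just like interleaved strictly positive ones. Allowing **both** interleaving and non-strict positivity raises the strength to exactly $\Pi^1_2\text{-}\mathsf{CA}_0$. At that point, large eliminations, extensionality and Mahlo universes add nothing further.

**Related work.** The closest semantic results are those of Mendler [17] and Fu [12]. Interpreting a positive type as a least fixed point in a lattice of PERs is their method. Mendler also used fixed points of reducibility candidates to prove normalization for positive recursive types [18]. Our contribution is to build such models, with universes, in theories whose strength matches the type theory.

The closest proof-theoretic result is that of Curzi and Das [9]. They formalize a model of simple types in $\Pi^1_2\text{-}\mathsf{CA}_0$, using a Knaster–Tarski theorem for positive formulas. Their result also covers circular proofs, which we do not treat. Lem. 5 formalizes the classical fact that $\Delta^1_2$ is closed under arbitrary inductive definitions, and we claim no novelty for it. Non-monotone inductions were used to model Mahlo axioms in explicit mathematics by Jäger and Studer [14].

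Least fixed points of monotone operators have been studied extensively in explicit mathematics; see [23] and the survey [20]. There, operators are first-class objects, and the strength depends on how much induction is available. Here, the depth of interleaving is fixed by the syntax of each derivation, and universes cannot increase it.

**Future work.** Our schemes do not allow a recursion variable to occur in an index, as in the truly nested types that Agda accepts. Nor do they allow a type to depend on the value of a recursive argument, or an operator to be passed as a variable together with a proof of its monotonicity. The bounds proved here say nothing about these extensions. It would also be interesting to determine the exact strength of each finite depth of interleaving.

## A Fixed Points in $\Pi^1_2\text{-}\mathsf{CA}_0$

Let $\preceq$ be a total preorder on a set $D$, with well-founded strict part $\prec$. Write $D_{\prec n}$ and $D_{\preceq n}$ for its initial segments. We call $(D,\preceq)$ an *iteration* of $\Phi$ if, for all $n\in D$,
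$$D_{\preceq n}=D_{\prec n}\cup\Phi(D_{\prec n}).$$
It is *complete* if $\Phi(D)\subseteq D$. Both notions are $\Delta$.

**Lemma 15.** There is exactly one complete iteration.

*Proof.* We first show that, of any two iterations, one is an initial segment of the other. Let $C$ be the set of $n$ whose segments up to and including $n$ are the same preordered set in both. This is a common initial segment. Suppose that it exhausts neither iteration. A minimal element outside $C$ has, in either iteration, exactly $C$ as its set of strict predecessors. So the next level is $\Phi(C)\setminus C$ in both, and it is contained in $C$. This is a contradiction.

By $\Sigma^1_2$ comprehension, form the union $(D,\preceq)$ of all iterations. Each iteration is an initial segment of it. Hence it is well founded, and it is itself an iteration. If $\Phi(D)\not\subseteq D$, adding $\Phi(D)\setminus D$ as a top level would give a longer iteration. So it is complete. A complete iteration has no proper extension, since the next level would be empty. This gives uniqueness. ∎

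*Proof of Lem. 5.* Let $\Phi^\infty$ be the field $D$ of the complete iteration. A number belongs to it if and only if it belongs to some complete iteration, and if and only if it belongs to all of them. So $\Phi^\infty$ is $\Delta$.

Suppose that $\Phi$ is monotone on $\mathcal C$. We show the following by $\prec$-induction on $n$, which is available by comprehension:

- $D_{\prec n}\in\mathcal C$, and $D_{\preceq m}\sqsubseteq D_{\prec n}$ for all $m\prec n$;
- $D_{\prec n}\sqsubseteq\Phi(D_{\prec n})$, and hence $D_{\preceq n}=\Phi(D_{\prec n})$.

By hypothesis, the sets $D_{\preceq m}$ with $m\prec n$ form a chain. Its union is $D_{\prec n}$, which gives the first item. For each such $m$, monotonicity gives $D_{\preceq m}=\Phi(D_{\prec m})\sqsubseteq\Phi(D_{\prec n})$. Taking the least upper bound gives the second item.

The same argument shows that $D\in\mathcal C$ and $D\sqsubseteq\Phi(D)$. By completeness, $D=\Phi(D)$.

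A $\Delta$ property preserved by $\Phi$ and by unions of chains holds of every $D_{\preceq n}$, by $\prec$-induction. So it holds of their union $D$. Leastness is the special case of the property of being below $Y$. ∎

## B Adequacy of the Mahlo Rules

**Lemma 16 (Persistence).** If $f$ is saturated in $\tau$ and $\tau\sqsubseteq\tau'$, then $Z_{\tau',f}=Z_{\tau,f}$, and $f$ is saturated in $\tau'$.

*Proof.* Conditions (S1)–(S3) persist from $\tau$ to $\tau'$, so $Z_{\tau,f}\subseteq Z_{\tau',f}$. Conversely, suppose that they hold for $\tau'$ with $Z=Z_{\tau,f}$. By saturation, $\tau(T_f\,a)$ is defined, so (S1) and (S2) hold for $\tau$. By saturation again, $\tau(p_f(a,b).1)$ is defined, so (S3) holds for $\tau$. Thus $Z_{\tau,f}$ is closed under the clauses for $\tau'$, and it contains $Z_{\tau',f}$. The same argument shows saturation in $\tau'$. ∎

**Lemma 17.** The Mahlo rules preserve validity.

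*Proof.* Work over $\tau=\tau_n$. Terms $p,p'$ are related in $\mathsf{Fam}_n$ exactly when $p.1\approx p'.1$ and $p.2\,x\approx p'.2\,x'$ for all $x,x'$ related by $\tau(p.1)$. Let $f$ be related to itself in $\mathsf{Fam}_n\to\mathsf{Fam}_n$, let $\mathcal F$ be its equivalence class, and put $Z=Z_{\tau,f}$.

Call a pair $(u,u')$ *good* if $T_g\,u\approx T_f\,u\approx T_g\,u'$ for all $g\in\mathcal F$. We first prove:

> (∗) Suppose that $(a,a')$ is good, and that $(b\,x,b'x')$ is good for all $x,x'$ related by $R=\tau(T_f\,a)$. Then $p_g(a,b)$ and $p_g(a',b')$ are both related to $p_f(a,b)$ in $\mathsf{Fam}_n$, for all $g\in\mathcal F$.

Let $x\,R\,x'$. Goodness of $(b\,x,b'x')$ gives $T_f(b\,x)\approx T_g(b'x')$. Goodness of $(b\,x',b'x')$ gives $T_g(b'x')\approx T_g(b\,x')$. So both $\langle T_g\,a,T_g\circ b\rangle$ and $\langle T_g\,a',T_g\circ b'\rangle$ are related to $\langle T_f\,a,T_f\circ b\rangle$. Applying the related functions $g$ and $f$ gives (∗).

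*Every pair in $Z$ is good.* We use induction on $Z$. The case of $\mathsf{base}$ is immediate. For nodes, apply the second components in (∗) to $c$ and $c'$, which are related by (S3).

Together with (∗), this gives the two definedness conditions in the definition of saturation. It also shows that the PERs in (S1)–(S3) are unchanged if we replace $(a,b)$ by $(a',b')$, or $f$ by any $g\in\mathcal F$. Three further inductions on $Z$ now give the following.

- *Symmetry.* For $x\,R\,x'$, apply the hypothesis to $(b\,x')\,Z\,(b'x)$.
- *Transitivity.* Invert the second assumption. For $x\,R\,x'$, apply the hypothesis to $(b\,x)\,Z\,(b'x)$ and $(b'x)\,Z\,(b''x')$.
- *Independence of the representative.* We have $Z\subseteq Z_{\tau,g}$ for $g\in\mathcal F$. Exchanging $f$ and $g$ gives equality.

Hence every $g\in\mathcal F$ is saturated. Since $\tau$ is a fixed point, $\tau(\mathsf{Sub}\,g)=Z$. This validates formation. Goodness validates the typing of $T_f$, and the clauses defining $Z$ validate the constructors.

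For the eliminator, consider the pairs in $Z$ on which its two instances return related results. By the computation rules and the validity of the premises, this set is closed under the clauses defining $Z$. So it is all of $Z$. ∎
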